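\documentclass[12pt]{amsart}
\usepackage{amssymb,url}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\new}{{\operatorname{new}}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\isom}{\cong}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\kb}{\overline{\kappa}}

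\newenvironment{ProofOf}[1]{\par\noindent{\em Proof of #1.}}%
                        {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}

\begin{document}

\title[Visibility in modular Jacobians]%
{Visibility of the 2-primary Tate-Shafarevich group in modular Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Jetchev and Stein conjectured that every element of the
  Tate-Shafarevich group of an elliptic curve over $\Q$ is visible in
  a modular Jacobian $J_0(M)$. We prove the $2$-primary part of this
  conjecture for an explicit set of elliptic curves of density one,
  with no condition on the rank or the reduction type. If such a curve
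  has analytic rank at most one and no rational isogeny, then we show
  that its whole Tate-Shafarevich group is visible in a single
  $J_0(M)$. At the prime $2$ we use the recently announced proof of
  Goldfeld's conjecture.
\end{abstract}

\maketitle

\renewcommand{\theenumi}{\roman{enumi}}

\section{Introduction}

Let $E/\Q$ be an elliptic curve of conductor $N$. The elements of its
Tate-Shafarevich group $\Sha(E/\Q) \subset H^1(\Q,E)$ are the classes
of those torsors under $E$ that have points over every completion of
$\Q$. Mazur \cite{Mazur} proposed looking for these torsors among the
cosets of $E$ in a larger abelian variety $J$. The torsors that can be
found in this way make up the kernel of $H^1(\Q,E) \to H^1(\Q,J)$, and
are said to be {\em visible} in $J$. Since $E$ is modular, the natural
candidates for $J$ are the modular Jacobians.

\begin{Definition}
  A finite subgroup $X \subset H^1(\Q,E)$ is {\em strongly visible} if
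  for some $M$ there is a homomorphism $\iota : E \to J_0(M)$, defined
  over $\Q$ and with finite kernel of order coprime to $\# X$, such
  that $\iota_* X = 0$.
\end{Definition}

Cremona and Mazur \cite{CM} found that for curves of small conductor
one can very often take $M = N$. This is not always so, and Agashe and
Stein \cite{AS} gave an example with $N = 5389$ where the
Tate-Shafarevich group is invisible at level $N$, but visible at
level $7N$. Jetchev and Stein gave a criterion that can be checked in
further examples, and conjectured \cite[Conjecture 7.1.1]{JS} that
every element of $\Sha(E/\Q)$ generates a strongly visible subgroup.

The general results that we know of concern a weaker statement, in
which $J_0(M)$ is replaced by any of its quotients. This weaker
statement holds for elements of order $2$ or $3$, since Klenke
\cite{Klenke} and Mazur \cite{Mazur} showed that these are visible in
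abelian surfaces; see \cite[Proposition 7.2.1]{JS}. Fisher
\cite{Fisher} recently showed that one abelian surface suffices for
any two elements of order~$2$. Tamiozzo \cite{Tam} proved the weaker
statement for elements of prime order $p > 3$, under hypotheses that
include good reduction at $p$ and surjectivity of the mod $p$ Galois
representation.

Here we treat the conjecture as originally stated, for elements of
arbitrary $2$-power order. We call an element of $\GL_2(\Z_p)$ or
$\GL_2(\Z/p^k\Z)$ a {\em swap} if it is conjugate to
$(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix})$, and consider
the following hypothesis.
\begin{equation}
  \tag{$H_p$}
  \text{$E[p]$ is irreducible, and some element of $G_\Q$ acts on
    $T_pE$ as a swap.}
\end{equation}
Complex conjugation acts as a swap if $p$ is odd, or if $E$ has
negative discriminant. So $(H_2)$ holds for all curves with negative
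discriminant and $E(\Q)[2] = 0$. It also holds whenever the $2$-adic
representation is surjective, and hence (by Hilbert irreducibility)
for $100\%$ of elliptic curves ordered by height.

\begin{Theorem}
  \label{thm:main}
  If $E/\Q$ satisfies $(H_2)$, then every finite subgroup of
  $\Sha(E/\Q)[2^\infty]$ is strongly visible.
\end{Theorem}

When $E$ has analytic rank at most one, $\Sha(E/\Q)$ is finite
\cite{GZ,Kol}, and we can treat the odd primes as well.

\begin{Theorem}
  \label{thm:rank1}
  Let $E/\Q$ have analytic rank at most one.
  \begin{enumerate}
  \item If $p$ is odd and $E[p]$ is irreducible, then
    $\Sha(E/\Q)[p^\infty]$ is strongly visible.
  \item If $E$ satisfies $(H_2)$ and has no rational isogeny of prime
    degree, then there is an embedding $E \subset J_0(M)$ such that
    every element of $\Sha(E/\Q)$ is a coset of $E$ in $J_0(M)$.
  \end{enumerate}
\end{Theorem}

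Neither theorem restricts the reduction of $E$ at any prime. They do
not settle the whole conjecture: we say nothing about primes where
$(H_p)$ fails, or about odd primes when the analytic rank is at least
two.

Theorems~\ref{thm:main} and~\ref{thm:rank1}(ii) depend on the
following consequence of Goldfeld's conjecture. It is proved in the
preprint \cite{OA}, which combines Smith's theorem \cite{Smith} on
$2^\infty$-Selmer groups with a converse to the theorem of
Gross-Zagier and Kolyvagin. We use it only in Lemma~\ref{lem:fields}.

\begin{Theorem}[\cite{OA,Smith}]
  \label{thm:gold}
  For every elliptic curve $E/\Q$, the squarefree integers $D$ for
  which the quadratic twist $E^D$ has analytic rank at least two have
  density zero.
\end{Theorem}

Our proof has two main steps. The first is to show that a bounded
multiple of Kolyvagin's cohomology class of conductor $m$ is visible
at level $Nm^2$. This uses a congruence between endomorphisms of
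$J_0(Nm^2)$, which takes the place of the multiplicity one theorems
that are unavailable at primes of additive reduction. The second step
is to move $2$-primary classes from $E$ to an abelian variety built
from quadratic twists of $E$. There the Heegner points have infinite
order, and our classes become so divisible that bounded multiples do
no harm.

In Section~\ref{sec:deg} we collect what we need about degeneracy
maps. We prove the congruence in Section~\ref{sec:cong}, and apply it
to Kolyvagin's classes in Section~\ref{sec:heeg}. In
Section~\ref{sec:crit} we deduce a criterion for visibility. The last
two sections contain the proofs of Theorems~\ref{thm:main}
and~\ref{thm:rank1}.

\section{Degeneracy maps}
\label{sec:deg}

In this section and the next two, we fix a prime $p$ and an elliptic
curve $A/\Q$ satisfying $(H_p)$. (Later $A$ will be $E$ or one of its
quadratic twists. Since the negative of a swap is a swap, $(H_p)$ is
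unchanged by twisting.) In these sections $N$ is the conductor of $A$,
and $a_r$ is its trace of Frobenius at $r$. A swap fixes exactly one
line pointwise, and so $A[p]$ is absolutely irreducible.

Let $\T$ be the polynomial ring over $\Z_p$ on the Hecke operators
$T_r$, where we omit the primes $r$ dividing $p$ or any of the levels
under consideration. For $q$ a power of $p$, let $\fa_q \subset \T$ be
the ideal generated by $q$ and the $T_r - a_r$. We put $\fm = \fa_p$,
and for $M$ a multiple of $N$ we put
\[ W(M) = J_0(M)[p^\infty]_\fm. \]
By the Chebotarev density theorem, neither $W(M)$ nor $W(M)[\fa_q]$
depends on which finite set of further primes we omit. Moreover
$T_\ell = a_\ell$ on $W(M)[\fa_q]$ for all primes $\ell \nmid Mp$.

\begin{Lemma}
  \label{lem:basic}
  Let $\T_M$ be the image of $\T$ acting on $W(M)$.
  \begin{enumerate}
  \item There is a representation $\rho : G_\Q \to \GL_2(\T_M)$ such
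    that every Hecke and Galois stable subquotient of $W(M)$, or of
    its Tate module, has the form $\rho \otimes_{\T_M} \cM$ for some
    $\T_M$-module $\cM$. Hecke and Galois equivariant maps between
    such subquotients correspond to maps of $\T_M$-modules.
  \item $W(M)[\fa_q]$ is unramified at all primes not dividing $Np$.
  \item For every $n \geqslant 1$ there are infinitely many primes
    $r \equiv 1 \pmod{n}$ with $a_r \not\equiv r+1 \pmod{p}$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  (i) The representation $\rho$, with trace $T_r$ at a Frobenius at
  $r$, is constructed in \cite{Car2}. The action of $\T_M[G_\Q]$ on
  the rational Tate module factors through $\rho$, and by absolute
  irreducibility and Nakayama's lemma its image is the full matrix
  ring $M_2(\T_M)$. Now use Morita equivalence.

  (ii) Since they have the same traces, $\rho \bmod \fa_q$ is
  isomorphic to $T_pA \otimes \T_M/\fa_q$. See
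  \cite[Th\'eor\`eme 1]{Car2}.

  (iii) Otherwise the commutator subgroup of the image of $G_\Q$ in
  $\GL_2(\F_p)$ would consist of unipotent elements. It would then be
  a normal $p$-subgroup, and so trivial. This contradicts absolute
  irreducibility.
\end{proof}

Let $\ell \nmid Mp$ be a prime. We write points of $X_0(M\ell)$ as
pairs $(x,C)$, where $x \in X_0(M)$ and $C$ is a subgroup of order
$\ell$ in the corresponding elliptic curve. We write points of
$X_0(M\ell^2)$ as triples $(x,C,C')$ with $C \not= C'$. The degeneracy
maps are
\[ \alpha(x,C) = x, \qquad \beta(x,C) = x/C, \]
\[ d(x,C,C') = (x,C), \qquad d'(x,C,C') = (x,C'). \]
We put $\pi_1 = \beta d$, $\pi_2 = \alpha d = \alpha d'$ and
$\pi_3 = \beta d'$. On the upper half plane these three maps send
$\tau$ to $\tau$, $\ell\tau$ and $\ell^2\tau$. We use the same notation at
all levels $M$, adding a subscript $\ell$ where necessary. The
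pull-backs and push-forwards by degeneracy maps at one prime commute
with those at any other prime. Since $d$ has degree $\ell$, and
$d_* d'^* = \alpha^* \alpha_* - 1$, we have
\begin{equation}
  \label{push}
  d_*(\pi_1^* x_1 + \pi_2^* x_2 + \pi_3^* x_3)
  = \beta^*(\ell x_1 - x_3) + \alpha^*(\ell x_2 + T_\ell x_3).
\end{equation}
The formula for $d'_*$ is obtained by exchanging $x_1$ and $x_3$ on
the right.

\begin{Definition}
  We put $\iota_\ell = \pi_1^* - \pi_3^*$. For $m$ squarefree and
  coprime to $Mp$, we let $\iota_m : J_0(M) \to J_0(Mm^2)$ be the
  composite of the $\iota_\ell$ for $\ell \mid m$. We let
  $W(Mm^2)^\new$ be the subgroup of $W(Mm^2)$ killed by $d_{\ell *}$
  and $d'_{\ell *}$ for all $\ell \mid m$.
\end{Definition}

The next lemma is a form of Ihara's lemma; with (ii) compare
\cite[Lemma 2.5]{Wiles}. The factor $36$ is there to remove elliptic
points.

\begin{Lemma}
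  \label{lem:ihara}
  Suppose that $36N \mid M$, and let $\ell$ and $m$ be as above.
  \begin{enumerate}
  \item The map $(\alpha^*,\beta^*) : W(M)^2 \to W(M\ell)$ is
    injective.
  \item The kernel of $(d^*,d'^*) : W(M\ell)^2 \to W(M\ell^2)$
    consists of the pairs $(\alpha^* x, -\alpha^* x)$ with
    $x \in W(M)$.
  \item The map $(\pi_1^*,\pi_2^*,\pi_3^*) : W(M)^3 \to W(M\ell^2)$ is
    injective. In particular $\iota_m$ is injective on $W(M)$.
  \item The group $W(Mm^2)^\new$ is divisible.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Ribet \cite{Rib1} showed that the kernel of
  $J_0(M)^2 \to J_0(M\ell)$ is a copy of the Shimura subgroup. Galois
  acts on this through an abelian quotient, and (i) follows. Part
  (iii) is a consequence of (i) and (ii).

  The points of $Y = Y_0(M)(\C)$ have no automorphisms other than
  $\pm 1$. So each finite $\Z_p[\PGL_2(\Z/m\Z)]$-module $V$ defines a
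  local system on $Y$, and $\T$ acts on its cohomology. We have
  $H^2(Y,V) = 0$, and for $r \equiv 1 \pmod{m}$ the operator $T_r$
  acts on $H^0(Y,V)$ as $r+1$. By Lemma~\ref{lem:basic}(iii) the
  functor $V \mapsto H^1(Y,V)_\fm$ is therefore exact. For the same
  reason, the cusps contribute nothing to cohomology after localising
  at $\fm$.

  Let $\Omega = \PP^1(\F_\ell)$, and let $\Omega'$ be the set of
  ordered pairs of distinct elements of $\Omega$. The sequence
  \begin{equation}
    \label{perm}
    0 \ra \Z \stackrel{(1,-1)}{\ra} \Z^\Omega \oplus \Z^\Omega
    \ra \Z^{\Omega'}
  \end{equation}
  is exact, and remains so modulo every integer. Indeed if
  $f(C) + g(C') = 0$ whenever $C \not= C'$, then $f$ and $g$ are
  constant, since $\# \Omega \geqslant 3$. We reduce mod $p^k$ and
  apply our exact functor. By Shapiro's lemma the three terms become
  the $p^k$-torsion in $W(M)$, $W(M\ell)^2$ and $W(M\ell^2)$. This
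  proves~(ii).

  Let $V_\ell \subset \Z^{\Omega'}$ be the kernel of the transpose of
  the last map in~\eqref{perm}. By what we have just said,
  \eqref{perm} splits as a sequence of abelian groups. So $V_\ell$ is
  a direct summand, and its formation commutes with reduction mod
  $p^k$. Putting $V = \bigotimes_{\ell \mid m} V_\ell$ we obtain
  $W(Mm^2)^\new[p^k] = H^1(Y,V/p^kV)_\fm$ for all $k$. Since $V$ is
  torsion-free and our functor is exact, this proves (iv).
\end{proof}

We also need Mazur's principle (see \cite[Section 6]{Rib2}), but with
$\ell^2$ dividing the level.

\begin{Lemma}
  \label{lem:lower}
  Suppose that $36N \mid M$, that $\ell \nmid Mp$, and that Frobenius
  at $\ell$ does not act on $A[p]$ as a scalar. Let
  $U \subset W(M\ell^2)$ be a finite Hecke and Galois stable subgroup
  that is unramified at $\ell$. Then $U$ is contained in the image of
  $W(M)^3$.
\end{Lemma}

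\begin{proof}
  Let $J = J_0(M\ell^2)$ and let $I$ be an inertia group at $\ell$.
  Since $\ell \geqslant 5$, a theorem of Edixhoven \cite{Edix} says
  that $T_r$ acts as $r+1$ on the component group of $J$ at $\ell$. By
  Lemma~\ref{lem:basic}(iii), $U$ therefore lies in the identity
  component of the N\'eron model. The $p$-power torsion in the
  identity component is divisible, and so $U$ lies in the image of
  $(V_pJ)^I \to J[p^\infty]$.

  A newform with trivial character and level divisible by $\ell^2$ has
  trivial Euler factor at $\ell$. By \cite{Car1} its Galois
  representation has no inertia invariants. So $(V_pJ)^I$ is the image
  under $(d^*,d'^*)$ of two copies of $(V_p J_0(M\ell))^I$.

  Let $J'$ be the quotient of $J_0(M\ell)$ by the images of $\alpha^*$
  and $\beta^*$. By Lemma~\ref{lem:ihara}(ii), the image of
  $W(M\ell)^2$ in $W(M\ell^2)$, modulo the image of $W(M)^3$, is
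  isomorphic to $(J'[p^\infty]_\fm)^2$. Let $U'$ be the image of $U$
  in this quotient. It is contained in the image of two copies of
  $(V_pJ')^I$. But $J'$ has toric reduction at $\ell$, and Frobenius
  acts on $(V_pJ')^I$ as $-\ell w_\ell$, where $w_\ell$ is the
  Atkin-Lehner involution \cite[Section 3]{Rib2}. The action of
  Frobenius on $U'$ therefore commutes with that of $G_\Q$. If
  $U' \not= 0$ then $U'$ contains a copy of $A[p]$, and by Schur's
  lemma Frobenius acts on it as a scalar. So $U' = 0$.
\end{proof}

\begin{Remark}
  \label{rem:pull}
  If $u : X_0(M') \to X_0(M)$ is the natural map, then $u^*$ is
  injective on $W(M)$. Indeed its kernel on $J_0(M)$ is Cartier dual
  to the covering group of an unramified abelian subcover of $u$.
  Galois acts on this group through an abelian quotient, because all
  the cusps are defined over cyclotomic fields.
\end{Remark}

\section{A congruence between endomorphisms}
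\label{sec:cong}

We fix a non-zero homomorphism $j : A \to J_0(N)$. Let $q > 1$ be a
power of $p$. A prime $\ell \nmid 6Np$ is {\em $q$-admissible} if
Frobenius at $\ell$ acts on $A[q]$ as a swap. This implies that
\begin{equation}
  \label{adm}
  \ell + 1 \equiv a_\ell \equiv 0 \pmod{q}.
\end{equation}
Let $m$ be a product of one or two distinct $q$-admissible primes. We
put
\[ J = J_0(Nm^2) \quad \text{ and } \quad
   \iota = \iota_m \circ j : A \to J, \]
and write $\iota^\vee : J \to A$ for the dual map. Let
$\nu : J \to J^\new$ be the quotient of $J$ by the images of
$d_\ell^*$ and $d_\ell'^*$ for all $\ell \mid m$.

\begin{Proposition}
  \label{prop:cong}
  There is an integer $n \geqslant 1$, independent of $q$ and $m$, and
  a homomorphism $\Psi : J^\new \to J$ defined over $\Q$, such that
  \[ \Psi \circ \nu \equiv n \, \iota \circ \iota^\vee
     \pmod{q \operatorname{End}_\Q(J)}. \]
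\end{Proposition}

In this section ``bounded'' means bounded independently of $q$ and
$m$, and we write $\fa = \fa_q$. The dual of $J^\new$ is an abelian
subvariety $J_\new \subset J$, and $J_\new[p^\infty]_\fm$ is the
maximal divisible subgroup of $W(Nm^2)^\new$. Let
$u : X_0(36Nm^2) \to X_0(Nm^2)$ be the natural map. Its degree $e$ is
independent of $m$.

\begin{Lemma}
  \label{lem:bounds}
  \begin{enumerate}
  \item We have $e \, \iota(A[q]) \subset J_\new$.
  \item The abelian group $W(Nm^2)^\new[\fa]$ has a bounded number of
    generators, and a bounded multiple of it is generated by two
    elements.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  (i) By~\eqref{push} and~\eqref{adm} we have
  $\iota(A[q]) \subset W(Nm^2)^\new$. Multiplication by $e = u_* u^*$
  on this last group factors through $W(36Nm^2)^\new$, which is
  divisible by Lemma~\ref{lem:ihara}(iv).

  (ii) Let $x \in W(Nm^2)^\new[\fa]$ and $\ell \mid m$. By
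  Lemma~\ref{lem:basic}(ii) we may apply Lemma~\ref{lem:lower} to
  $W(36Nm^2)[\fa]$, and so write
  $u^* x = \pi_1^* x_1 + \pi_2^* x_2 + \pi_3^* x_3$. By
  Lemma~\ref{lem:ihara}(iii) the $x_i$ are killed by $\fa$, and also
  by $d_{\ell' *}$ and $d'_{\ell' *}$ if $m = \ell \ell'$. Since
  $d_{\ell *} u^* x = 0$, it follows from~\eqref{push} and
  Lemma~\ref{lem:ihara}(i) that $x_3 = \ell x_1 = -x_1$ and
  $x_2 = -a_\ell x_1 = 0$. In other words $u^* x = \iota_\ell x_1$.
  Repeating the argument at $\ell'$ if necessary, we find that
  \[ u^* x = \iota_m x' \quad \text{ for some } x' \in W(36N)[\fa]. \]
  In view of Remark~\ref{rem:pull}, our group is isomorphic to a
  subgroup of $W(36N)$. This bounds its number of generators.

  We also have $ex = \iota_m u_* x'$ with $u_* x' \in W(N)[\fa]$. The
  newform attached to $A$ occurs just once at level $N$. So the
  subgroup of $W(N)$ killed by all the $T_r - a_r$ contains
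  $j(A[p^\infty])$ with some finite index $e'$. Then
  $e e' x \in \iota(A[p^\infty])$, and every finite subgroup of
  $\iota(A[p^\infty])$ is generated by two elements.
\end{proof}

\begin{ProofOf}{Proposition~\ref{prop:cong}}
  Using Lemma~\ref{lem:basic}(i) we write
  \[ T = (T_p J^\new)_\fm = \rho \otimes \cM \quad \text{ and } \quad
     T' = (T_p J_\new)_\fm = \rho \otimes \cM'. \]
  As $J_\new \to J^\new$ is an isogeny, the same quotient $R$ of $\T$
  acts faithfully on $\cM$ and on $\cM'$. By Lemma~\ref{lem:bounds}(i)
  and duality, the restriction of $e \, \iota^\vee$ to $J[q]$ factors
  through $J^\new[q]$. We may therefore form the composite
  \[ \theta : T \ra J^\new[q] \stackrel{e \iota^\vee}{\ra} A[q]
     \stackrel{e \iota}{\ra} T'/qT'. \]
  If $R = 0$ then $\theta = 0$, and we may take $\Psi = 0$ whenever
  $e^2 \mid n$. Otherwise we view $\theta$ as an $R$-linear map
  $\cM \to \cM'/q\cM'$. It is killed by $\fa$. We shall lift a bounded
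  multiple of it to a map $\cM \to \cM'$.

  The group $T/\fa T \isom (\cM/\fa \cM)^2$ is dual, under the Weil
  pairing, to a subgroup of $W(Nm^2)^\new[\fa]$. So by
  Lemma~\ref{lem:bounds}(ii), $\cM/\fa\cM$ has a bounded number of
  generators, and a bounded multiple of it is cyclic. It therefore has
  a cyclic subgroup of bounded index $p^s$, generated say by the image
  of $x_0 \in \cM$. Fitting ideals commute with base change, and so
  the Fitting ideal of the $R$-module $\cM/Rx_0$ contains an element
  $\lambda \equiv p^s \pmod{\fa}$. Then $\lambda \cM \subset R x_0$.

  Let $x'_0 \in \cM'$ be any lift of $\theta(x_0)$. We define
  $\Psi : \cM \to \cM'$ by
  \[ \Psi(x) = \lambda t x'_0, \quad \text{ where } t \in R
     \text{ satisfies } \lambda x = t x_0. \]
  This does not depend on the choice of $t$. Indeed if $t x_0 = 0$
  then $\lambda t$ kills the faithful module $\cM$, and so is zero.
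  The map $\Psi$ is $R$-linear, and modulo $q$ we have
  \[ \Psi(x) \equiv \lambda \, \theta(t x_0) = \lambda^2 \theta(x)
     = p^{2s} \theta(x). \]

  We now view $\Psi$ as a Galois equivariant map $T \to T'$, and
  extend it by zero on the other factors of $T_pJ^\new$. By Faltings'
  theorem \cite{Falt} it belongs to
  $\Hom_\Q(J^\new,J_\new) \otimes \Z_p$. Replacing it by a
  homomorphism congruent to it mod $q$, we find that $\Psi \circ \nu$
  and $p^{2s} e^2 \iota \circ \iota^\vee$ agree on $J[q]$. Since $s$
  is bounded, this proves the proposition.
\end{ProofOf}

\section{Heegner points}
\label{sec:heeg}

Let $K$ be an imaginary quadratic field in which all primes dividing
$6Np$ split, and suppose that $L'(A/K,1) \not= 0$. We say that a
$q$-admissible prime is a {\em Kolyvagin prime} if it is inert in $K$.
We recall Kolyvagin's construction, following \cite{Gross}.

Let $m$ be a squarefree product of Kolyvagin primes, and $K[m]$ the
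ring class field of conductor $m$. Then $\Gal(K[m]/K[1])$ is the
product over $\ell \mid m$ of cyclic groups
$\langle \sigma_\ell \rangle$ of order $\ell+1$. Let
$x_1 \in X_0(N)(K[1])$ be a Heegner point of conductor $1$. The group
$\langle \sigma_\ell \rangle$ permutes simply transitively the
subgroups of order $\ell$ in the corresponding elliptic curve, and
fixes those of order $\ell'$ for the other primes $\ell' \mid m$. The
Heegner point of conductor $m$ is $x_m = x_1/C$, where $C$ is a cyclic
subgroup of order $m$. We put $y_m = j^\vee((x_m) - (\infty))$ and
\[ \Tr_\ell = \sum_{i=0}^\ell \sigma_\ell^i, \qquad
   D_\ell = \sum_{i=0}^\ell i \sigma_\ell^i, \qquad
   P_m = \sum_{\sigma \in S} \sigma \prod_{\ell \mid m} D_\ell \, y_m, \]
where $S$ is a set of coset representatives for $\Gal(K[m]/K[1])$ in
$\Gal(K[m]/K)$. We have $\Tr_\ell y_m = a_\ell y_{m/\ell}$, and the
class of $P_m$ in $A(K[m])/qA(K[m])$ is fixed by $\Gal(K[m]/K)$.

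Since $K$ is unramified at the primes dividing $Np$, it is linearly
disjoint from $\Q(A[p^\infty])$. So $A[p]$ is absolutely irreducible
over $K$, and has no non-zero points over the abelian extension
$K[m]$. It follows that there is a unique class
$\kappa(m) \in H^1(K,A[q])$ that restricts to the Kummer class of
$P_m$. We write $\kb(m)$ for its image in $H^1(K,A)$.

If $\ell \nmid m$ is a Kolyvagin prime, then $\kappa(m)$ is unramified
at $\ell$, and $A[q] \subset A(K_\ell)$. We write
$\kappa(m)_\ell \in A[q]$ for the value of $\kappa(m)$ at a fixed
Frobenius element of $K_\ell$.

\begin{Lemma}[Kolyvagin]
  \label{lem:koly}
  \begin{enumerate}
  \item There is an integer $n_0 \geqslant 1$, independent of $q$ and
    $m$, such that $n_0 \kb(m)$ is locally trivial at all places not
    dividing $m$.
  \item For each Kolyvagin prime $\ell$ there is an isomorphism
    $H^1(K_\ell,A)[q] \isom A[q]$ that takes $\kb(m\ell)$ to
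    $\kappa(m)_\ell$ for all $m$ coprime to $\ell$.
  \item There is a sign $\varepsilon$ such that complex conjugation
    acts on $\kappa(1)$ as $\varepsilon$, and on each $\kappa(\ell)$
    as $-\varepsilon$.
  \item The point $P_1$ has infinite order, and $\Sha(A/K)$ is finite.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  For (i), $\kb(m)$ is split by an extension unramified outside $m$,
  so we may take $n_0$ to be the product of the orders of the
  component groups. For (ii) and (iii) see
  \cite[Propositions 5.4 and 6.2]{Gross} and
  \cite[Proposition 4.4]{McC}. These papers take $p$ odd, but the
  calculations only need~\eqref{adm} and $A(K[m])[p] = 0$. Explicitly,
  let $\phi$ be the Frobenius endomorphism of $A$ mod $\ell$. The
  cocycle representing $\kb(m\ell)$ takes $\sigma_\ell$ to a point
  whose reduction is, up to sign,
  \[ \left( \frac{\ell+1}{q} \phi - \frac{a_\ell}{q} \right)
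     \widetilde{P}_m = -\phi \, (\phi^2 - 1) (\widetilde{P}_m/q), \]
  and $(\phi^2-1)(\widetilde{P}_m/q)$ is the reduction of
  $\kappa(m)_\ell$. Part (iv) is the theorem of Gross-Zagier \cite{GZ}
  and Kolyvagin \cite{Kol}.
\end{proof}

\begin{Proposition}
  \label{prop:vis}
  There is an integer $n_1 \geqslant 1$, independent of $q$, such that
  if $m$ is a product of one or two distinct Kolyvagin primes then
  $n_1 \kb(m)$ is killed by $\iota_m \circ j : A \to J_0(Nm^2)$.
\end{Proposition}

\begin{proof}
  We keep the notation of Section~\ref{sec:cong}. The point is that
  Kolyvagin's derivative comes from a $K$-rational point on $J^\new$.
  Consider the divisor
  \[ Z = \sum \Big( x_1, \, \prod_{\ell \mid m} \sigma_\ell^{i_\ell} C,
     \, \prod_{\ell \mid m} \sigma_\ell^{k_\ell} C \Big) \]
  on $X_0(Nm^2)$, where the sum is over all choices of integers
  $0 \leqslant i_\ell < k_\ell \leqslant \ell$ for $\ell \mid m$. It is
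  defined over $K[m]$. In the free abelian group on ordered pairs of
  distinct elements of $\Z/(\ell+1)\Z$ we have
  \[ \sum_{0 \leqslant i < k \leqslant \ell} \big( (i+1,k+1) - (i,k) \big)
     = \sum_{i \not= 0} (i,0) - \sum_{k \not= 0} (0,k). \]
  So $(\sigma_\ell - 1) Z = d_\ell'^* Z_\ell - d_\ell^* Z_\ell$ for
  some divisor $Z_\ell$ on $X_0(Nm^2/\ell)$.

  We pick a prime $r \nmid Nmp$ with $a_r \not\equiv r+1 \pmod{p}$.
  The operator $T_r - r - 1$ takes every divisor to one of degree
  zero, and commutes with $d_\ell^*$ and $d_\ell'^*$. So
  \[ z = (T_r - r - 1) \sum_{\sigma \in S} \sigma Z \]
  defines a point of $J(K[m])$, and $\nu(z) \in J^\new(K)$.

  The dual of $\iota_\ell$ is $\pi_{1*} - \pi_{3*}$, and
  \[ \sum_{0 \leqslant i < k \leqslant \ell}
     (\sigma_\ell^i - \sigma_\ell^k) = \ell \Tr_\ell - 2 D_\ell. \]
  Since $\Tr_\ell y_m = a_\ell y_{m/\ell}$ and $q \mid a_\ell$, it
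  follows that
  \[ \iota^\vee(z) \equiv (a_r - r - 1) (-2)^t P_m \pmod{q A(K[m])}, \]
  where $t \leqslant 2$ is the number of prime factors of $m$. Putting
  $n' = n (a_r - r - 1)(-2)^t$, Proposition~\ref{prop:cong} shows that
  \[ n' \iota(P_m) \equiv \Psi(\nu(z)) \pmod{q J(K[m])}. \]
  The point on the right belongs to $J(K)$. Its Kummer class has the
  same restriction to $K[m]$ as $n' \iota_* \kappa(m)$. Restriction to
  $K[m]$ is injective on $H^1(K,J[q]_\fm)$, since every composition
  factor of $J[q]_\fm$ is isomorphic to $A[p]$. Taking
  $\fm$-components, we deduce that $n' \iota_* \kappa(m)$ is in the
  image of $J(K)/qJ(K)$. Therefore $n' \iota_* \kb(m) = 0$, and we may
  take $n_1 = 4n$.
\end{proof}

Next we show that, up to bounded multiples, Kolyvagin's classes
generate all torsors that are locally trivial outside a suitable set
of primes. Arguments of this kind go back to Kolyvagin (see
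\cite{McC}), and were used by \c{C}iperiani and Wiles \cite{CW} to
split torsors over solvable extensions.

\begin{Lemma}
  \label{lem:gen}
  For each $c \geqslant 1$ there is an integer $n_2 \geqslant 1$,
  independent of $q$, with the following property. Let $\ell_0$ be a
  Kolyvagin prime, and $\cQ$ a finite set of Kolyvagin primes not
  containing $\ell_0$. Suppose that
  \begin{enumerate}
  \item $\kappa(1)_{\ell_0}$ has order at least $q/c$, and
  \item for each $\ell \in \cQ$, the points $\kappa(1)_\ell$ and
    $\kappa(\ell_0)_\ell$ generate a subgroup of $A[q]$ of index at
    most $c$.
  \end{enumerate}
  Let $m = \ell_0 \prod_{\ell \in \cQ} \ell$. If $b \in H^1(\Q,A)[q]$
  is locally trivial outside $\cQ$, then $n_2 b$ is killed by
  $\iota_m \circ j$.
\end{Lemma}

\begin{proof}
  Let $G \subset H^1(K,A)$ be generated by $n_0 \kb(\ell_0)$, and by
  $n_0 \kb(\ell)$ and $n_0 \kb(\ell_0 \ell)$ for $\ell \in \cQ$. As
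  $\iota_m$ factors through $\iota_{m'}$ for each $m' \mid m$,
  Proposition~\ref{prop:vis} shows that $\iota_m \circ j$ kills
  $n_1 G$. By corestriction, it is enough to show that a bounded
  multiple of the restriction $b_K$ of $b$ belongs to $G$.

  By hypothesis (ii) and Lemma~\ref{lem:koly}(i),(ii), we may subtract
  an element of $G$ from a bounded multiple of $b_K$, so as to obtain
  a class $b'$ that is locally trivial outside $\ell_0$. The bound
  does not depend on $\cQ$, since $n_0 \kb(\ell)$ and
  $n_0 \kb(\ell_0\ell)$ are locally trivial at the other primes in
  $\cQ$. By global reciprocity, the localisations at $\ell_0$ of both
  $b'$ and $n_0 \kb(\ell_0)$ are orthogonal to $P_1$ under the Tate
  pairing. By hypothesis (i), the annihilator of $P_1$ in
  $H^1(K_{\ell_0},A)[q]$ has order at most $cq$, whereas the
  localisation of $n_0 \kb(\ell_0)$ has order at least $q/(c n_0)$. So
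  a bounded multiple of $b'$ belongs to $G + \Sha(A/K)$. The lemma
  follows since $\Sha(A/K)$ is finite.
\end{proof}

\section{A criterion for visibility}
\label{sec:crit}

We remove the bounded multiples by dividing our classes by a large
power of $p$. Let $B/\Q$ be an abelian variety with dual $B^\vee$, and
let $n \geqslant 1$. For $x \in \Sha(B/\Q)$ and $\xi$ in the Selmer
group $S^{(n)}(B^\vee/\Q)$, we write $\langle x,\xi \rangle$ for the
Cassels-Tate pairing of $x$ with the image of $\xi$ in
$\Sha(B^\vee/\Q)$. The following lemma is a variant of
\cite[Lemma I.6.17]{Milne}.

\begin{Lemma}
  \label{lem:div}
  Let $\cQ$ be a finite set of primes. Suppose that
  $\langle x,\xi \rangle = 0$ for all $\xi \in S^{(n)}(B^\vee/\Q)$
  that vanish in $H^1(\Q_\ell,B^\vee[n])$ for every $\ell \in \cQ$.
  Then $x = nb$ for some $b \in H^1(\Q,B)$ that is locally trivial
  outside $\cQ$.
\end{Lemma}

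\begin{proof}
  The obstruction to dividing $x$ by $n$ is an everywhere locally
  trivial class in $H^2(\Q,B[n])$. Its Poitou-Tate pairing with an
  everywhere locally trivial class $\xi \in H^1(\Q,B^\vee[n])$ is
  $\pm \langle x,\xi \rangle = 0$. So we may write $x = nb$. The
  localisations $b_v$ are killed by $n$, and the definition of the
  Cassels-Tate pairing (see \cite[Proposition I.6.9]{Milne}) gives
  \[ \langle x,\xi \rangle = \pm \sum_v (b_v,\xi_v)_v
     \quad \text{ for all } \xi \in S^{(n)}(B^\vee/\Q). \]
  Here $(~,~)_v$ is the perfect pairing between $H^1(\Q_v,B)[n]$ and
  $B^\vee(\Q_v)/nB^\vee(\Q_v)$. By hypothesis the sum depends only on
  the $\xi_\ell$ with $\ell \in \cQ$. It is therefore equal to
  $\sum_v (b'_v,\xi_v)_v$ for some $b'_v \in H^1(\Q_v,B)[n]$ that are
  zero for $v \not\in \cQ$. By \cite[Lemma I.6.15]{Milne} there is a
  class in $H^1(\Q,B)[n]$ with localisations $b_v - b'_v$. We subtract
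  it from $b$.
\end{proof}

We return to the curve $E$, and write $N$ for its conductor. We
suppose that $E$ satisfies $(H_p)$, and that we are given the
following data.
\begin{itemize}
\item A multiquadratic field $L$, unramified at the primes dividing
  $6Np$. If $p$ is odd then we take $L = \Q$.
\item An abelian variety $B/\Q$ that is isomorphic over $L$ to $E^g$,
  and is isogenous over $\Q$ to a product
  $A_1 \times \ldots \times A_g$ of twists of $E$ by characters of
  $\Gal(L/\Q)$.
\item An imaginary quadratic field $K$, in which all primes dividing
  $6Np \operatorname{disc}(L)$ split, such that $L'(A_i/K,1) \not= 0$
  for all $i$.
\end{itemize}
The fields $K$, $L$ and $\Q(E[p^\infty])$ are ramified at disjoint
sets of primes. So the Galois group of their compositum $F_\infty$ is
the product of their Galois groups.

\begin{Proposition}
  \label{prop:crit}
  Let $X \subset \Sha(B/\Q)[p^\infty]$ be a finite subgroup. Suppose
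  that $\langle X,\xi \rangle = 0$ whenever $n$ is a power of $p$ and
  $\xi \in S^{(n)}(B^\vee/\Q)$ restricts to zero over $F_\infty$. Then
  for every homomorphism $\Theta : B \to J_0(M)$ there is a squarefree
  integer $m$, coprime to $6Mp$, such that $\iota_m \circ \Theta$
  kills $X$.
\end{Proposition}

\begin{proof}
  Let $q$ be a large power of $p$ and put $F = KL(E[q])$. All bounds
  in this proof are independent of $q$. We fix $\gamma \in G_\Q$
  acting as a swap on $T_pE$, trivially on $L$, and non-trivially on
  $K$. Then $\gamma^2 \in G_F$. We say that a prime $\ell$ has {\em
  type} $h \in G_F$ if it has Frobenius $\gamma h$ in a finite Galois
  extension of $\Q$ that contains $F$ and splits all the classes under
  consideration. We exclude the divisors of $6MNp$ and the primes
  ramified in this extension. There are infinitely many primes of each
  type. They are Kolyvagin primes for every $A_i$, and the Frobenius
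  of $K_\ell$ is $(\gamma h)^2$.

  Let $\kappa \in H^1(K,A_i[q])$ be a class on which complex
  conjugation acts as $\varepsilon = \pm 1$. Its restriction to $G_F$
  is a homomorphism, and
  \begin{equation}
    \label{eval}
    \kappa((\gamma h)^2) = \kappa(\gamma^2)
    + (1 + \varepsilon \gamma) \kappa(h).
  \end{equation}
  Both terms on the right lie in the subgroup $A_i[q]^\varepsilon$
  where $\gamma$ acts as $\varepsilon$. Since $\gamma$ is a swap, this
  subgroup is cyclic of order $q$, and $A_i[q]^+ + A_i[q]^-$ has index
  at most $2$ in $A_i[q]$. The subgroup $\kappa(G_F)$ is stable under
  $G_K$, and so is equal to $A_i[t]$ for some $t \mid q$. As $h$
  varies, \eqref{eval} is therefore uniformly distributed over a coset
  of the subgroup of order $t$ in $A_i[q]^\varepsilon$. In particular
  it has order at most $t/p^s$ only for $h$ in a set of measure at
  most $p^{-s}$. We fix $s$ with $p^s > 4g$.

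  The image of $G_\Q$ acting on $T_pE$ contains an open subgroup of
  the scalars, by \cite{Serre} or the theory of complex
  multiplication. Central elements act trivially on cohomology, and so
  $H^1(F/K,A_i[q])$ has bounded exponent. It follows that $t$ differs
  from the order of $\kappa$ by a bounded factor.

  We write $\kappa_i(m)$ for the Kolyvagin classes of $A_i$. By
  Lemma~\ref{lem:koly}(iv) the order of $\kappa_i(1)$ differs from $q$
  by a bounded factor. So we may choose a prime $\ell_i$ such that the
  same is true of $\kappa_i(1)_{\ell_i}$. By Lemma~\ref{lem:koly}(ii)
  it is then also true of $\kappa_i(\ell_i)$. We now apply the above
  remarks to the $2g$ classes $\kappa_i(1)$ and $\kappa_i(\ell_i)$,
  noting that for each $i$ these two classes have opposite signs. We
  obtain a bounded number $c$, and a subset $\mathcal{H} \subset G_F$
  of measure greater than $1/2$, such that $\ell_i$ satisfies
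  hypothesis (i) of Lemma~\ref{lem:gen} for $A_i$, and the primes with
  type in $\mathcal{H}$ satisfy hypothesis (ii) for every $A_i$.

  Let $p^a$ kill $X$, and put $n = q/p^a$. We include
  $S^{(n)}(B^\vee/\Q)$ among the classes under consideration, and
  choose a finite set of primes $\cQ$, avoiding the $\ell_i$, that
  represents exactly the types in $\mathcal{H}$. Suppose that
  $\xi \in S^{(n)}(B^\vee/\Q)$ vanishes locally at all
  $\ell \in \cQ$. As in~\eqref{eval} we have
  $\xi(\gamma^2) + (1+\gamma)\xi(h) = 0$ for all $h \in \mathcal{H}$.
  The solutions $h$ to this equation form a coset of a subgroup, of
  measure greater than $1/2$, and hence $(1+\gamma)\xi(G_F) = 0$. Now
  $\xi(G_F)$ is a Galois submodule of $B^\vee[n]$, and every
  composition factor of $B^\vee[n]$ is isomorphic to $E[p]$. (When
  $p=2$ this is because quadratic twists have the same $2$-torsion.)
  Since $1 + \gamma$ does not kill $E[p]$, it follows that
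  $\xi(G_F) = 0$. So by hypothesis $\langle X,\xi \rangle = 0$.

  By Lemma~\ref{lem:div} we may now write each $x \in X$ as $x = nb$,
  where $b \in H^1(\Q,B)[q]$ is locally trivial outside $\cQ$. Let $m$
  be the product of the primes in
  $\cQ \cup \{ \ell_1,\ldots,\ell_g \}$.

  Let $N_i$ be the conductor of $A_i$, and $j_i : A_i \to J_0(N_i)$
  our fixed homomorphism. By the theory of newforms,
  $\Hom_\Q(A_i,J_0(M)) \otimes \Q$ is spanned by the composites of
  $j_i$ with pull-backs by degeneracy maps. (It is zero unless
  $N_i \mid M$.) So some fixed non-zero multiple of $\Theta$ is a sum
  of maps
  \[ B \ra A_i \stackrel{j_i}{\ra} J_0(N_i) \ra J_0(M), \]
  where the last arrow is such a pull-back. These pull-backs commute
  with $\iota_m$. Applying Lemma~\ref{lem:gen} to the images of $b$ in
  the $H^1(\Q,A_i)$, we deduce that $\iota_m \circ \Theta$ kills
  $n_3 b$, for some integer $n_3 \geqslant 1$ independent of $q$. If
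  $q$ is large enough then $n$ is divisible by the $p$-part of $n_3$,
  and so $\iota_m \circ \Theta$ kills $x$.
\end{proof}

\section{Quadratic twists}
\label{sec:twist}

In this section $p=2$ and $E$ satisfies $(H_2)$. We cannot take
$B = E$ in Proposition~\ref{prop:crit}, since the Heegner points on
$E$ may all be torsion. Instead we take $B$ to be an abelian
subvariety of a restriction of scalars $\Res_{L/\Q} E$. It will
contain $E[2^a]$ for a large $a$, but will only involve the twists of
$E$ by non-trivial characters.

\begin{Lemma}
  \label{lem:fields}
  For each $s \geqslant 1$ there are squarefree integers
  $D_1,\ldots,D_s > 1$, congruent to $1$ mod $4$, and coprime to each
  other and to $6N$, and an imaginary quadratic field $K$ in which all
  primes dividing $6N D_1 \cdots D_s$ split, such that
  $L'(E^D/K,1) \not= 0$ whenever $D$ is the product of a non-empty
  subset of the $D_i$.
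\end{Lemma}

\begin{proof}
  We choose the $D_i$ one at a time, so that each of the twists $E^D$
  has analytic rank at most one. At each step the congruence and
  coprimality conditions allow a set of positive density, and by
  Theorem~\ref{thm:gold} the finitely many rank conditions exclude a
  set of density zero. In the same way we choose $K$ so that the twist
  of each $E^D$ by $K$ has analytic rank at most one. Then
  $L(E^D/K,s)$ vanishes to order at most two at the centre. The order
  is odd, since all primes dividing the conductor of $E^D$ split in
  $K$.
\end{proof}

\begin{Lemma}
  \label{lem:theta}
  Let $L = \Q(\sqrt{D_1},\ldots,\sqrt{D_s})$ with the $D_i$ as above,
  and put $D = D_1 \cdots D_s$. There is a homomorphism
  $\Theta : \Res_{L/\Q} E \to J_0(36ND^2)$ whose restriction to the
  diagonal copy of $E$ is injective on $E[2]$.
\end{Lemma}

\begin{proof}
  Let $j : E \to J_0(36N)$ be a homomorphism not divisible by $2$.
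  Since $E[2]$ is irreducible, $j$ is injective on $E[2]$. Let
  $\varphi : X_0(36N) \to E$ be a map inducing $j^\vee$. If $\omega$
  is a non-zero invariant differential on $E/\Q$, then
  $\varphi^* \omega = 2 \pi i f(\tau) d\tau$, where
  $f = \sum b_n e^{2 \pi i n \tau}$ has rational coefficients and
  satisfies $T_\ell f = a_\ell f$ for all $\ell \nmid 6N$.

  We use the classical twisting operators
  \cite[Proposition 3.64]{Shim}. Let $\zeta = e^{2\pi i/D}$, and let
  $H \subset (\Z/D\Z)^\times = \Gal(\Q(\zeta)/\Q)$ be the subgroup
  fixing $L$. It contains the squares. If
  $g \in \Gamma_0(36ND^2)$ has lower right entry $t$, then
  \[ \begin{pmatrix} 1 & v/D \\ 0 & 1 \end{pmatrix} g
     \begin{pmatrix} 1 & -vt^2/D \\ 0 & 1 \end{pmatrix}
     \in \Gamma_0(36N) \]
  for all $v \in \Z$. So $\tau \mapsto \sum_{v \in H} \varphi(\tau + v/D)$
  defines a map $X_0(36ND^2) \to E$ over $\C$, and hence a
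  homomorphism $h : J_0(36ND^2) \to E$. The form $h^* \omega$ has
  coefficients $b_n \sum_{v \in H} \zeta^{vn} \in L$. As $h$ is
  determined by $h^*\omega$, it is defined over $L$.

  The sum of the $\Gal(L/\Q)$-conjugates of $h$ corresponds to the
  form with coefficients $b_n \prod_{\ell \mid D} c_\ell(n)$, where
  $c_\ell(n)$ is $\ell - 1$ if $\ell \mid n$, and $-1$ otherwise.
  Multiplying the coefficients by $c_\ell(n)$ takes a
  $T_\ell$-eigenform $f$ to
  \[ -f(\tau) + a_\ell \ell f(\ell \tau) - \ell^2 f(\ell^2 \tau). \]
  Dualising, the sum of the conjugates of $h^\vee$ is
  \[ \pm \prod_{\ell \mid D} (\pi_{1,\ell}^* - a_\ell \pi_{2,\ell}^*
     + \pi_{3,\ell}^*) \circ j. \]
  This is injective on $E[2]$ by Lemma~\ref{lem:ihara}(iii). We take
  $\Theta$ to be $\Res_{L/\Q}(h^\vee)$ followed by the norm map.
\end{proof}

\begin{ProofOf}{Theorem~\ref{thm:main}}
  Let $X \subset \Sha(E/\Q)[2^a]$. We choose $e \geqslant 1$ such that
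  some element of $G_\Q$ acts on $T_2E$ as the scalar $1 + 2^e$. We
  apply Lemma~\ref{lem:fields} with $s = a + 3 + e$, and write the
  field $L$ of Lemma~\ref{lem:theta} as a compositum $L_1 L_2$ with
  $[L_1:\Q] = 2^{a+3}$ and $[L_2:\Q] = 2^e$. We define $B_1$ by the
  exact sequence
  \begin{equation}
    \label{norm}
    0 \ra B_1 \ra \Res_{L_1/\Q} E \stackrel{\rm norm}{\ra} E \ra 0,
  \end{equation}
  and put $B = \Res_{L_2/\Q} B_1 \subset \Res_{L/\Q} E$. Then $B$ is
  isomorphic over $L$ to a power of $E$, and is isogenous to the
  product of the twists of $E$ by those characters of $\Gal(L/\Q)$
  that do not factor through $\Gal(L_2/\Q)$. These characters are
  non-trivial, and so $L$, $B$ and $K$ are as required in
  Section~\ref{sec:crit}.

  Let $x \in X$, and lift it to $\widetilde{x} \in S^{(2^a)}(E/\Q)$.
  On the diagonal copy of $E$, the norm map in~\eqref{norm} is
  multiplication by $2^{a+3}$. So there are inclusions
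  $E[2^a] \subset B_1 \subset B$, the second also given by the
  diagonal. Let $x_1 \in H^1(\Q,B_1)$ and $x_2 \in H^1(\Q,B)$ be the
  images of $\widetilde{x}$. By construction $x_2$ and $x$ have the
  same image in $H^1(\Q,\Res_{L/\Q}E)$.

  We claim that $x_1 \in \Sha(B_1/\Q)$. At a place $v$, the class
  $\widetilde{x}$ is the Kummer class of some $P \in E(\Q_v)$. The
  localisation of $x_1$ is then the image of $8P$ under the connecting
  map for~\eqref{norm}. The local degrees of $L_1/\Q$ divide $8$, and
  so $8P$ is a norm. This proves the claim, and shows that
  $x_2 \in \Sha(B/\Q)$.

  Next let $n$ be a power of $2$, and suppose that
  $\xi \in S^{(n)}(B^\vee/\Q) = S^{(n)}(B_1^\vee/L_2)$ restricts to
  zero over $F_\infty$. Let $F_1 = KL_1(E[2^\infty])$. Then
  $\Gal(F_\infty/L_2) = \Gal(F_1/\Q)$, and $B_1^\vee[n]$ is split by
  $F_1$. So $\xi$ is the restriction to $L_2$ of a class
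  $\xi_0 \in H^1(F_1/\Q,B_1^\vee[n])$. This last group is killed by
  $2^e$, since $\Gal(F_1/\Q)$ has a central element acting on
  $B_1^\vee[n]$ as $1 + 2^e$. The dual of the diagonal map
  $B_1 \to B$ induces corestriction, and therefore
  \[ \langle x_2,\xi \rangle
     = \langle x_1,\operatorname{cor}_{L_2/\Q} \xi \rangle
     = \langle x_1, 2^e \xi_0 \rangle = 0. \]

  We may now apply Proposition~\ref{prop:crit} to the group generated
  by the classes $x_2$, and the restriction to $B$ of the map $\Theta$
  in Lemma~\ref{lem:theta}. We obtain an integer $m$ such that the
  composite
  \[ E \ra \Res_{L/\Q} E \stackrel{\Theta}{\ra} J_0(36ND^2)
     \stackrel{\iota_m}{\ra} J_0(36ND^2m^2) \]
  kills $X$. By Lemmas~\ref{lem:theta} and~\ref{lem:ihara}(iii) it is
  injective on $E[2]$, and so its kernel is finite of odd order.
\end{ProofOf}

\section{Curves of analytic rank at most one}
\label{sec:rank1}

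For odd $p$ the twists of $E$ are not in general $p$-congruent to $E$,
and we work with $E$ itself. The orthogonality condition in
Proposition~\ref{prop:crit} is then automatic, by the following
well-known lemma.

\begin{Lemma}
  \label{lem:scalar}
  If $p$ is odd and $E[p]$ is irreducible, then some element of $G_\Q$
  acts on $T_pE$ as a scalar that is not congruent to $1$ mod $p$.
\end{Lemma}

\begin{proof}
  It is enough to find a non-trivial scalar in the image $G$ of $G_\Q$
  in $\GL_2(\F_p)$, since the $p^k$th powers of any lift converge to a
  scalar. If $p$ divides $\# G$ then $G$ contains $\SL_2(\F_p)$ by
  \cite[Proposition 15]{Serre}. Otherwise, if $G$ contains no
  non-trivial scalar, then it is dihedral or isomorphic to $A_4$,
  $S_4$ or $A_5$. Its abelianisation then has exponent at most $3$. As
  the determinant is surjective, we must have $p=3$. But then $G$ is a
  $2$-group, and its centre consists of scalars and is non-trivial.
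\end{proof}

\begin{ProofOf}{Theorem~\ref{thm:rank1}}
  (i) By \cite{BFH,FH} there is an imaginary quadratic field $K$, in
  which all primes dividing $6Np$ split, with $L'(E/K,1) \not= 0$. We
  take $L = \Q$ and $B = E$. By Lemma~\ref{lem:scalar} we have
  $H^1(F_\infty/\Q,E[n]) = 0$ for all powers $n$ of $p$. Let
  $\Theta : E \to J_0(36N)$ be a homomorphism not divisible by $p$,
  and hence injective on $E[p]$. Proposition~\ref{prop:crit} gives an
  integer $m$ such that $\iota_m \circ \Theta$ kills
  $\Sha(E/\Q)[p^\infty]$. This map is injective on $E[p]$ by
  Lemma~\ref{lem:ihara}(iii).

  (ii) Let $t = \# \Sha(E/\Q)$. Since $E$ is alone in its isogeny
  class, it embeds in $J_0(N)$, and we may suppose $t > 1$. By (i) and
  Theorem~\ref{thm:main}, for each prime $p \mid t$ there is a map
  $\psi_p : E \to J_0(M_p)$ that is injective on $E[p]$ and kills
  $\Sha(E/\Q)[p^\infty]$. By Remark~\ref{rem:pull} we may take all the
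  $M_p$ equal to the same integer $M$. Let $e_p \in \Z$ be congruent
  to $1$ modulo the $p$-part of $t$, and to $0$ modulo its
  prime-to-$p$ part. Then $\psi = \sum e_p \psi_p$ kills $\Sha(E/\Q)$,
  and is not divisible by any prime factor of $t$. We divide $\psi$ by
  the largest possible integer to obtain $\iota : E \to J_0(M)$. This
  still kills $\Sha(E/\Q)$. Its kernel is cyclic, and so is trivial as
  $E$ has no rational isogeny of prime degree.
\end{ProofOf}

\begin{Example}
  The curve $y^2 + y = x^3 - x^2 - 929x - 10595$, considered in
  \cite{CM} and \cite{Fisher}, has discriminant $-571$ and is the only
  curve in its isogeny class. So Theorem~\ref{thm:main} applies to all
  its quadratic twists, whatever their rank. By
  Theorems~\ref{thm:rank1}(ii) and~\ref{thm:gold}, for $100\%$ of
  these twists the whole Tate-Shafarevich group is visible in a
  modular Jacobian. The same holds for the twists of any curve that
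  satisfies $(H_2)$ and has no rational isogeny of prime degree.
\end{Example}

\end{document}
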